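\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\kopt}{\textsc{$k$-OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cost}{\mathrm{cost}}

\title{Parameterized complexity of $k$-OPT local search\\
for the Traveling Salesman Problem in the plane:\\
grid minors meet tour improvement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a tour of a Traveling Salesman instance and an integer $k$, the \kopt{}
problem asks whether the tour can be shortened by exchanging at most $k$ edges.
Marx proved in 2008 that the problem is W[1]-hard in general metrics, and its two
planar variants were left open. We settle both. For points in the Euclidean plane,
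\kopt{} is W[1]-hard and, under the Exponential Time Hypothesis, has no
$f(k)n^{o(k/\log k)}$-time algorithm. For edge-weighted planar graphs, and for
graphs excluding any fixed minor, a best exchange can be found in time $2^{\Oh(k)}n$.

Our starting point is an idea that Hatzel et al.\ [SODA 2023] used for
\textsc{Directed Multicut}. A solution is described by a few variables over a long
ordered domain, and the complexity depends on whether the constraint matrices have
large grid minors. In a minor-free graph ordered along the tour, they do not. In the
Euclidean plane, we realize arbitrary constraints with a single long tour edge. Long
edges are necessary for hardness: the Euclidean problem is fixed-parameter tractable,
for points in general position, when the ratio between the longest and the shortest
edge of the tour is a second parameter.
\end{abstract}

\section{Introduction}

Local search is the standard practical approach to the Traveling Salesman Problem.
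Its basic step is a \emph{$k$-move}: remove at most $k$ edges from the current tour
and reconnect the pieces into a new tour. The \kopt{} problem asks whether a given
tour on $n$ vertices has an improving $k$-move. Brute force takes $\Oh(n^k)$ time for
fixed $k$, and the heuristic of Lin and Kernighan~\cite{LK} owes its speed to
exploring only a part of this neighborhood. It is natural to ask when the whole
neighborhood can be searched in \emph{fixed-parameter} time $f(k)n^{\Oh(1)}$.

For general instances the answer is known. Marx~\cite{Marx08} showed that \kopt{} is
W[1]-hard, even with metric distances. Guo, Hartung, Niedermeier, and
Such\'y~\cite{GHNS} excluded running time $f(k)n^{o(k/\log k)}$ under the Exponential
Time Hypothesis (ETH), and the problem stays hard on graphs of bounded
degree~\cite{BIJK}. On the algorithmic side, de Berg, Buchin, Jansen, and
Woeginger~\cite{dBBJW} lowered the exponent to $\lfloor 2k/3\rfloor+1$, and Cygan,
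Kowalik, and Soca\l{}a~\cite{CKS} to $(1/4+o(1))k$.

The lower bounds do not cover the setting in which the heuristics are most often run,
namely the plane. Whether \kopt{} is fixed-parameter tractable for points in the
Euclidean plane was asked by Marx~\cite{Marx08} and again by de Berg et
al.~\cite{dBBJW}. The same question for planar graphs, where a tour is a Hamiltonian
cycle of the graph, was left open by Guo et al.~\cite{GHNS}, who obtained
fixed-parameter algorithms for some other neighborhoods. To the best of our knowledge,
both questions have remained open. We show that they have opposite answers.

\begin{theorem}\label{thm:hard}
\kopt{} is W[1]-hard parameterized by $k$ for points in the Euclidean plane, even if
their coordinates are integers bounded by a polynomial in $n$. Unless the ETH fails,
it cannot be solved in time $f(k)n^{o(k/\log k)}$ for any computable function $f$.
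\end{theorem}

\begin{theorem}\label{thm:minor}
For every fixed $h$, given a $K_h$-minor-free graph with real edge weights, a
Hamiltonian cycle in it, and an integer $k$, a best $k$-move can be found in time
$2^{\Oh(k)}n$.
\end{theorem}

The lower bound of Theorem~\ref{thm:hard} is the one that~\cite{GHNS} gives for
arbitrary weights. Thus, up to the logarithm in the exponent, Euclidean distances do
not help in searching the neighborhood. The theorem does not restrict algorithms that
may return a shorter tour from outside the neighborhood.

Both results come from the point of view that Hatzel, Jaffke, Lima,
Masa\v{r}\'ik, Pilipczuk, Sharma, and Sorge~\cite{Hatzel} developed for
\textsc{Directed Multicut} with three terminal pairs. They describe a solution by a
constraint satisfaction problem (CSP) with few variables over large ordered domains.
Its constraints are monotone conditions and permutations. With arbitrary permutations
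such a CSP is W[1]-hard. If the permutation matrices have no large grid minors, then
it has bounded twin-width and is tractable. They enforce the second case by discarding
irrelevant vertices.

A $k$-move fits this description, with the tour supplying the order. The variables
are the positions of the exchanged edges. Whether the result is a single cycle depends
only on the relative order of these positions, which is a monotone condition. Every
added edge ties two positions together, which is a permutation constraint. A large
grid minor in the matrix of the available edges means that many subpaths of the tour
are pairwise joined by edges. In a minor-free graph this is impossible, and
Theorem~\ref{thm:minor} follows. The algorithm of~\cite{Hatzel} goes through
first-order model checking and does not handle weights, so we solve the CSP by a
direct dynamic program.

In the Euclidean plane every pair of points is an edge, so the question is which
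edges are relevant. If the edges of the tour have comparable lengths, then either
there is an improving $2$-move, or the relevant edges again form no large grid minor.

\begin{theorem}\label{thm:ratio}
Let $T$ be a tour on $n$ points in the plane, no three of them collinear, and let
$\Delta$ be the ratio between the lengths of its longest and its shortest edge. One
can find an improving $k$-move, or decide that there is none, in time
$(k\Delta)^{\Oh(k)}n^2$.
\end{theorem}

This argument breaks down once the tour has a very long edge. That edge can be
replaced by an almost straight path which picks up small savings on its way, at
places where the tour has short gaps. The path meets the gaps from left to right,
while the tour may visit them in an arbitrary order. Moreover, nearby gaps are worth
picking up together only if they lie at the same height. This gives variables with
large domains and arbitrary permutations between them, and leads to
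Theorem~\ref{thm:hard}.

We use several known ingredients. The dynamic program is an adaptation of the one of
Guillemot and Marx~\cite{GM} for permutation patterns. Bonnet, Kim, Thomass\'e, and
Watrigant~\cite{BKTW} observed that a Hamiltonian path orders a minor-free graph
without large grid minors. For a bounded number of distinct weights, fixed-parameter
tractability in Theorem~\ref{thm:minor} could also be derived from their
model-checking algorithm, without an explicit running time. Dense chains of points
that act as rigid curves go back to Papadimitriou~\cite{Pap}, and our way of leading a
simple curve through prescribed places follows Pach and Wenger~\cite{PW}. Further
credits are given where they are used.

\paragraph{Organization.}
After the preliminaries, Section~\ref{sec:csp} solves the weighted CSP.
Section~\ref{sec:minor} reduces \kopt{} to it and proves Theorem~\ref{thm:minor}.
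Section~\ref{sec:ratio} proves Theorem~\ref{thm:ratio}. Section~\ref{sec:hard} proves
Theorem~\ref{thm:hard} and can be read on its own.

\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$. Graphs are simple and undirected. A \emph{tour} is a
Hamiltonian cycle. A \emph{$k$-move} replaces a tour $T$ by a tour $T'$ with
$|E(T)\setminus E(T')|\le k$, and its \emph{gain} is the weight of $T$ minus the
weight of $T'$. The move is \emph{improving} if its gain is positive. We assume
$k\ge2$. Our algorithms add and compare weights, and compute Euclidean distances, at
unit cost.

\paragraph{Ordered graphs.}
An \emph{ordered graph} is a graph with a linear order on its vertices. Given a
partition of the vertices into intervals, the \emph{quotient} has the intervals as
vertices, and two distinct intervals are adjacent if an edge joins them. For $c\ge1$,
the graph has \emph{density at most $c$} if every quotient with $t$ vertices has at
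most $ct$ edges. This property passes to subgraphs and to quotients. By the theorem of
Marcus and Tardos~\cite{MT}, bounding the density is equivalent to bounding the size
of grid minors in the adjacency matrix, which is the condition used in~\cite{Hatzel}.
We work with density only.

\section{Weighted CSP over an ordered graph of bounded density}\label{sec:csp}

Let $\Pi$ be an ordered graph on $[m]$ and let $J$ be an ordered graph. An
\emph{embedding} of $\Pi$ is a strictly increasing map $f\colon[m]\to V(J)$ that sends
edges to edges. We call the elements of $[m]$ \emph{variables}. Given functions
$\cost_i\colon V(J)\to\mathbb{R}\cup\{\infty\}$, the cost of $f$ is
$\sum_i\cost_i(f(i))$.

\begin{theorem}\label{thm:csp}
If $J$ has maximum degree at most $2$ and density at most $c$, then an embedding of
minimum cost can be found in time $(2c)^{\Oh(m)}|V(J)|$.
\end{theorem}

\begin{proof}
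We start with the partition of $V(J)$ into singletons and merge consecutive intervals
until one is left, keeping all degrees in the quotient at most $D=12c$.

Suppose that there are $t\ge2$ intervals. Form $\lfloor t/2\rfloor\ge t/3$ disjoint
pairs of consecutive intervals. The degrees sum to at most $2ct$, so in at least half
of the pairs the two degrees sum to at most $D$. Merge these pairs one after another.
A merged interval has degree at most $D$, and no other degree increases. Such a round
takes $\Oh(ct)$ time and removes at least $t/6$ intervals. Hence the whole sequence of
merges is computed in time $\Oh(c|V(J)|)$.

\paragraph{States.}
A \emph{state} for the current partition is a pair $(X,\psi)$, where
$\emptyset\ne X\subseteq[m]$ and $\psi$ is a nondecreasing map from $X$ to the
intervals. Let $\val(X,\psi)$ be the minimum cost of an embedding $f$ of $\Pi[X]$ with
$f(i)\in\psi(i)$ for all $i\in X$. The state is \emph{connected} if $\psi(X)$ induces
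a connected subgraph of the quotient.

The value of any state follows from the values of connected states. Split $X$
according to the components of the subgraph induced by $\psi(X)$. If an edge of $\Pi$
joins two of the resulting classes, then the value is $\infty$. Otherwise it is the
sum of the values of the restrictions to the classes. Indeed, variables in different
classes lie in different intervals, so $\psi$ already puts them in the right order.

A fixed interval lies in at most $(D+1)^{2m}$ connected sets of at most $m$ intervals.
For each such set there are at most $2^m$ choices of $X$ and at most $2^m$
nondecreasing surjections from $X$ onto it. So every interval is used by
$(2c)^{\Oh(m)}$ connected states. We keep these states and their values in a list
attached to the interval.

\paragraph{Updates.}
For the partition into singletons, $\psi$ determines $f$ and the values are computed
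directly. Suppose that $I$ and the next interval $I'$ are merged into $I^*$. Connected
states that use neither $I$ nor $I'$ are not affected. Consider a connected state that
uses $I^*$. An embedding sends a prefix of $\psi^{-1}(I^*)$ to $I$ and the rest to
$I'$. Hence the value is the minimum of the values of at most $m+1$ states of the
previous partition, each of which we evaluate as above. We then discard the states
that use $I$ or $I'$. One merge takes $(2c)^{\Oh(m)}$ time.

At the end, the unique state with $X=[m]$ holds the optimum. An optimal embedding is
obtained by storing one with every value.
\end{proof}

\section{\kopt{} on minor-free graphs is fixed-parameter tractable}\label{sec:minor}

We prove the following more general statement.

\begin{theorem}\label{thm:density}
Let $G$ be a graph with edge weights $w$ and a tour $T=v_1v_2\cdots v_nv_1$. If $G$,
ordered as $v_1<\dots<v_n$, has density at most $c$, then a best $k$-move can be found
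in time $\min\{2^{\Oh(ck)},(ck)^{\Oh(k)}\}\cdot n$.
\end{theorem}

Every interval of this order is a path of $T$, so every quotient is a minor of $G$. A
$K_h$-minor-free graph on $t$ vertices has $\Oh(h\sqrt{\log h}\cdot t)$
edges~\cite{Kos,Tho}. Therefore Theorem~\ref{thm:density} implies
Theorem~\ref{thm:minor}.

\paragraph{The domain.}
We first turn the edges of $G$ into a matching. For every vertex $v$, form a
\emph{block} that consists of an \emph{open} element $o_v$, then one \emph{dart}
$(v,x)$ for every edge $vx\in E(G)\setminus E(T)$, sorted by the position of $x$, and
finally a \emph{close} element $c_v$. The ordered graph $J$ consists of the blocks of
$v_1,\dots,v_n$ in this order. Its edges are
\begin{itemize}
\item the edge $o_vc_v$ for every vertex $v$;
\item the edge between $(v,x)$ and $(x,v)$ for every $vx\in E(G)\setminus E(T)$;
\item the \emph{link} $c_{v_i}o_{v_{i+1}}$ for every $i\in[n]$, where $v_{n+1}=v_1$.
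\end{itemize}
The graph $J$ has $\Oh(cn)$ vertices and maximum degree $2$.

\begin{lemma}\label{lem:J}
$J$ has density at most $7c$.
\end{lemma}

\begin{proof}
Consider a partition into $t$ intervals. Apart from the link $c_{v_n}o_{v_1}$, each of
the $t-1$ boundaries is spanned by exactly one edge that does not join darts. So such
edges contribute at most $t$ edges to the quotient.

To count the other edges, refine the partition into at most $3t$ intervals, each of
which is either a union of blocks or a proper \emph{piece} of one block. Call every
interval of the first kind, and every block that is split into pieces, a \emph{zone}.
The zones define a partition of $V(G)$ into at most $3t$ intervals, so at most $3ct$
pairs of zones are adjacent. Two adjacent zones give one pair of intervals joined by
darts if neither of them is split. The same holds if both are split, because $G$ is
simple. A block with $p$ pieces that is adjacent to $d$ unsplit zones gives at most
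$p+d$ such pairs with these zones, because its darts are sorted. In total, the
quotient has at most $t+3ct+3t\le7ct$ edges.
\end{proof}

\paragraph{Patterns.}
Every element of $J$ has a \emph{type}: open, close, or dart. In addition, we give the
first and the last element of $J$ two special marks. A \emph{pattern} is a nonempty
ordered graph with such types and marks that satisfies the following conditions.
\begin{enumerate}
\item Its vertices form consecutive \emph{groups}. Each group consists of an open
vertex, one or two darts, and a close vertex, and its open and close vertex are
adjacent.
\item The other edges are a perfect matching of the darts, joining different groups,
and at most $k$ \emph{links}. A link joins the close vertex of a group to the open
vertex of the cyclically next group. A link from the last group to the first one joins
the two marked vertices.
\item Every group has as many darts as incident links.
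\item Form a multigraph on the groups from the matching of the darts, and add an edge
from every group to the cyclically next one unless there is a link between them. This
multigraph is a cycle.
\end{enumerate}
A pattern has at most $6k$ vertices. The costs for a pattern are as follows. Mapping a
variable to an element with a different type or mark costs $\infty$. Mapping a dart to
$(v,x)$ costs $w(vx)/2$. Mapping a close vertex that is incident with a link to
$c_{v_i}$ costs $-w(v_iv_{i+1})$. All remaining costs are $0$.

\begin{lemma}\label{lem:pattern}
There is a $k$-move with $T'\ne T$ and gain $g$ if and only if some pattern has an
embedding into $J$ of cost $-g$.
\end{lemma}

\begin{proof}
Given a move, take the subgraph of $J$ formed by the links of the removed edges, the
matched darts of the added edges, and the edges $o_vc_v$ for their endpoints $v$. The
first three conditions are immediate. The multigraph of the fourth one arises from
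$T'$ by suppressing all other vertices, so it is a cycle. The inclusion into $J$ has
cost $-g$.

Conversely, take an embedding of finite cost. Since there are at least two groups and
marks are preserved, the open and the close vertex of a group are mapped to $o_v$ and
$c_v$ for a single vertex $v$. Then the darts of the group are mapped to darts of $v$.
Different groups give different vertices, in the order of $T$, and links are mapped to
links. Remove from $T$ the edges that correspond to the links, and add those that
correspond to the darts. The result is a spanning subgraph of $G$ and a subdivision of
the multigraph of the fourth condition. Hence it is a tour, and the cost is the change
in weight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
By Lemmas~\ref{lem:J} and~\ref{lem:pattern}, it suffices to apply
Theorem~\ref{thm:csp} to every pattern that embeds into $J$, and to compare the best
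result with keeping $T$. Each application takes $(2c)^{\Oh(k)}n$ time. Patterns have
maximum degree $2$, so all of them can be listed in time $k^{\Oh(k)}$. This gives the
second bound.

For the first bound we use an argument of Klazar~\cite{Klazar}. A pattern that embeds
into $J$ has density at most $7c$. If it has $m$ vertices, then pairing consecutive
vertices gives a quotient with $\lceil m/2\rceil$ vertices and density at most $7c$.
The original graph is recovered by choosing one of at most $15$ nonempty edge sets for
every edge of the quotient, and one bit for every pair. We list candidates recursively
in this way, discarding at each level those with more than $7c$ edges per vertex. The
list contains all ordered graphs of density at most $7c$ on $m$ vertices, and it has
size $2^{\Oh(c(m+m/2+m/4+\cdots))}=2^{\Oh(cm)}$. Trying all types and marks adds a
factor $2^{\Oh(m)}$.
\end{proof}

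\section{Irrelevant edges---Proof of Theorem~\ref{thm:ratio}}\label{sec:ratio}

Scale the instance so that the edges of $T$ have lengths in $[1,\Delta]$. We check all
$2$-moves in time $\Oh(n^2)$ and stop if one is improving. From now on we assume that
none is. Since no three points are collinear, $T$ is then a simple polygon.

An improving $k$-move removes edges of total length at most $r=k\Delta$, so every pair
of points at distance more than $r$ is irrelevant. Let $G$ be the graph of the
remaining pairs, ordered along $T$. By Theorem~\ref{thm:density}, the next lemma
completes the proof. It combines a packing argument in the spirit of Chandra, Karloff,
and Tovey~\cite{CKT} with the sampling technique of Clarkson and Shor~\cite{CS}.

\begin{lemma}
$G$ has density $\Oh(k^2\Delta^4)$.
\end{lemma}

\begin{proof}
Orient $T$ and tile the plane with squares of side $1/2$. Suppose that two edges
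$a\to b$ and $a'\to b'$ of $T$ start in the same square and end in the same square.
They have length at least $1$, so they are disjoint, and replacing them by $aa'$ and
$bb'$ is an improving $2$-move. Hence every square contains $\Oh(\Delta^2)$ points,
and every disk of radius $3r$ contains at most $q=\Oh(k^2\Delta^4)$ points, where we
take $q\ge2$.

A partition into $t$ intervals gives $t$ disjoint polygonal arcs. A disk of radius
$2r$ meets at most $q$ of them, since each such arc has a vertex in the concentric
disk of radius $3r$. For each of the $e$ edges of the quotient, fix a segment of
length at most $r$ that joins its two arcs, and a disk of radius $2r$ centered at an
end of this segment.

Select every arc independently with probability $1/q$. Keep an edge of the quotient if
its two arcs are the only selected arcs that meet its disk. This happens with
probability at least $q^{-2}(1-1/q)^{q-2}\ge1/(3q^2)$. A kept segment meets no
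selected arc other than its own two. Two kept segments are disjoint, since otherwise
both ends of one would lie in the disk of the other. So the kept edges form a planar
graph on the selected arcs. Taking expectations gives $e/(3q^2)\le3t/q$, that is,
$e\le9qt$.
\end{proof}

\section{Euclidean \kopt{} is W[1]-hard}\label{sec:hard}

We reduce from the following CSP. There are variables $1,\dots,\nu$ with domain $[N]$,
and $t$ constraints. Constraint $j$ consists of two distinct variables $i_j,i'_j$ and
two functions $f_j,g_j\colon[N]\to[N]$. An assignment $(a_1,\dots,a_\nu)$ satisfies it
if $f_j(a_{i_j})=g_j(a_{i'_j})$. Every variable occurs in a constraint, so
$\nu\le2t$.

This problem is W[1]-hard parameterized by $t$, and it has no $f(t)N^{o(t/\log t)}$-time
algorithm unless the ETH fails. Indeed, \textsc{Partitioned Subgraph Isomorphism} has
these properties when $t$ is the number of edges of the pattern
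graph~\cite[Corollary~6.3]{Marx10}. To encode it, take a variable for every vertex and
every edge of the pattern, ranging over its possible images. For every incidence, add
a constraint saying that the image of the vertex is the corresponding end of the image
of the edge. Repeating values makes all domains equally large.

Put $m=4t$ and $k=m+1$. We construct in polynomial time a set of lattice points and a
tour $T$ that has an improving $k$-move if and only if the CSP is satisfiable. This
proves Theorem~\ref{thm:hard}.

\subsection{Construction}

\paragraph{Sites.}
For every constraint $j$ and every $a\in[N]$ we create four \emph{sites}
$\alpha_j(a)$, $\beta_j(a)$, $\gamma_j(a)$, and $\mu_j(a)$. They lie in \emph{lane}
$a$. The first three belong to \emph{section} $i_j$, and $\mu_j(a)$ belongs to section
$i'_j$. There are $M=mN$ sites. An assignment \emph{selects}, in every section $i$,
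the sites in lane $a_i$. So it selects exactly $m$ sites, four for each constraint.

We rank the sites from $1$ to $M$ in two ways.
\begin{itemize}
\item The \emph{horizontal rank} $\chi$ sorts them by section, then by constraint,
then by letter in the order $\beta,\alpha,\gamma,\mu$, and then by lane.
\item The \emph{tour rank} $\tau$ sorts them by constraint. Within constraint $j$ it
lists, for $z=1,\dots,N$ in turn,
\[
\text{all }\alpha_j(a)\text{ with }f_j(a)=z,\qquad
\text{all }\mu_j(a)\text{ with }g_j(a)=z,\qquad
\text{all }\beta_j(a)\text{ with }f_j(a)=z,
\]
and after that all sites $\gamma_j(a)$.
\end{itemize}

\paragraph{Scales.}
We use the following integers, all of which are $M^{\Oh(1)}$:
\[
\delta=4k,\qquad \eta=36M^2\delta,\qquad P=6M\eta,\qquad \ell=M^3\eta^2,\qquad
X=(M+1)(P+\ell),
\]
\[
\Theta=(2m-1)\delta,\qquad R=16X,\qquad H=\Theta R,\qquad L=\Theta R^2 .
\]
A site $s$ in section $i$ and lane $a$ gets the coordinates $x(s)=\chi(s)P+i\ell$ and
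$y(s)=a\eta$. Its \emph{gap} is the horizontal segment from $(x(s),y(s))$ to
$(x(s)+\delta,y(s))$. We identify sites with their gaps. From left to right, the gaps
appear in the order $\chi$.

\paragraph{Strands.}
We need a simple curve that passes through the gaps in the order $\tau$. Let $\Gamma$
be a lattice path from the line $x=0$ to the line $x=X$ that is horizontal at height
\[
y(s)-(2\tau(s)-1)\eta\qquad\text{over the range } x(s)-\eta\le x\le x(s)+2\eta,
\]
for every site $s$. Consecutive ranges are at distance at least $P-3\eta\ge3M\eta$,
and their heights differ by less than $3M\eta$. Between them, $\Gamma$ alternates
horizontal and vertical unit steps until it reaches the next height. Elsewhere it is
horizontal.

The \emph{strands} are the translates $\Gamma_j=\Gamma+(0,j\eta)$ for
$j\in[2M-1]$. Every vertical line contains at most one vertical step of $\Gamma$, so
the strands are pairwise disjoint. They lie in the box $B=[0,X]\times[-X,X]$, and the
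gap of $s$ lies on $\Gamma_{2\tau(s)-1}$. Join $\Gamma_j$ to $\Gamma_{j+1}$ by a
vertical segment, at $x=0$ if $j$ is odd and at $x=X$ if $j$ is even. We obtain a
simple curve from the right end of $\Gamma_1$ to the left end of $\Gamma_{2M-1}$. It
traverses every gap from right to left, in the order $\tau$.

\paragraph{The tour.}
Let $u=(-L,-H)$ and $w=(L,-H)$. We call the segment $uw$ the \emph{long edge}. From
the left end of $\Gamma_{2M-1}$, continue left to $x=-2L$, down to $y=-H$, and right
through $u$ and $w$ to $x=2L$. Then go up to the height of the right end of
$\Gamma_1$, and left to that end. This closes a simple directed curve.

The instance consists of all lattice points of this curve, except those in the
interior of a gap or of the long edge. The tour $T$ visits them along the curve. Its
edges are the long edge, the $M$ gaps of length $\delta$, and \emph{unit edges} of
length $1$. The number $n$ of points satisfies $L\le n\le M^{\Oh(1)}$, so all
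coordinates are $\Oh(n)$ in absolute value.

\subsection{The moves that correspond to assignments}

Let $s_1,\dots,s_m$ be the gaps selected by an assignment $\mathbf a$, from left to
right. Obtain $T_{\mathbf a}$ from $T$ by removing these gaps and the long edge, and
adding $k$ \emph{jumps}: from $u$ to the left end of $s_1$, from the right end of
$s_i$ to the left end of $s_{i+1}$ for $i<m$, and from the right end of $s_m$ to $w$.
Every jump leads from the tail of a removed edge to the head of a removed edge. Hence
$T_{\mathbf a}$ is a disjoint union of directed cycles that covers all points.

\begin{lemma}\label{lem:tour}
$T_{\mathbf a}$ is a tour if and only if $\mathbf a$ satisfies all constraints.
\end{lemma}

\begin{proof}
Write $\alpha_j,\beta_j,\gamma_j,\mu_j$ for the selected gaps of constraint $j$. Among
the selected gaps, $\beta_j,\alpha_j,\gamma_j$ are consecutive from left to right. So
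there is a jump from the tail of $\beta_j$ to the head of $\alpha_j$, and a jump from
the tail of $\alpha_j$ to the head of $\gamma_j$.

If constraint $j$ is violated, then no selected gap lies between $\alpha_j$ and
$\beta_j$ on $T$. The path of $T$ from the head of $\alpha_j$ to the tail of $\beta_j$
is closed by a jump into a cycle that avoids $u$.

Suppose that all constraints are satisfied. Then, after the long edge, $T$ meets the
selected gaps in the order
$\alpha_1,\mu_1,\beta_1,\gamma_1,\alpha_2,\mu_2,\beta_2,\gamma_2,\ldots$
From left to right, the selected gaps split into triples
$(\beta_j,\alpha_j,\gamma_j)$ and single gaps $\mu_j$. Follow $T_{\mathbf a}$ from $u$.
\begin{itemize}
\item On arriving at the head of $\beta_j$, we follow $T$ to the tail of $\gamma_j$,
and jump to the next triple or single gap.
\item On arriving at the head of $\mu_j$, we follow $T$ to the tail of $\beta_j$, jump
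to the head of $\alpha_j$, follow $T$ to the tail of $\mu_j$, and jump to the next
triple or single gap.
\end{itemize}
After the last triple or single gap we jump to $w$. By then we have traversed, for
every $j$, the three paths of $T$ between $\alpha_j$ and $\gamma_j$. From $w$ we follow
$T$ to the tail of $\alpha_1$, jump to the head of $\gamma_1$, follow $T$ to the tail
of $\alpha_2$, and so on, until we return to $u$. This covers all remaining paths, so
$T_{\mathbf a}$ is a single cycle.
\end{proof}

\subsection{Gains of alternating trails}

For tours $T$ and $T'$, every point is incident with equally many removed and added
edges. So the symmetric difference decomposes into closed trails that alternate
between removed and added edges. The \emph{gain} of such a trail is the length of its
removed edges minus the length of its added edges. These gains sum to the gain of the
move.

For a vector $(x,y)$, let
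\[
\varphi(x,y)=\sqrt{x^2+y^2}-x .
\]
This function is nonnegative and subadditive. It is nonincreasing in $x$ and
nondecreasing in $|y|$. For $x<0$ we have $\varphi(x,y)\ge2|x|$, and for $x>0$ we have
$\varphi(x,y)=y^2/(\sqrt{x^2+y^2}+x)$.

Consider a trail that contains the long edge. Deleting that edge leaves a polygonal
line $u=z_0,z_1,\dots,z_{2r+1}=w$. Let $\lambda$ be the total length of its $r$ removed
edges, and define its \emph{excess} as $E=\sum_{i=0}^{2r}\varphi(z_{i+1}-z_i)$. The
line has length $2L+E$, so its added edges have length $2L+E-\lambda$. Therefore
\begin{equation}\label{eq:gain}
\text{gain}=2\lambda-E .
\end{equation}

\begin{claim}\label{cl:est}
The following estimates hold.
\begin{enumerate}
\item[(a)] For $z\in B$, both $\varphi(z-u)$ and $\varphi(w-z)$ are within $1$ of
$\Theta/2$.
\item[(b)] If a point $z$ of the instance is not on the line $y=-H$, then
$\varphi(z-u)+\varphi(w-z)>2m$.
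\item[(c)] If $z$ and $z'$ are ends of gaps in the same section and in different
lanes, then $\varphi(z'-z)\ge2\delta$.
\item[(d)] If $z$ and $z'$ are ends of gaps and $z'$ lies in a later section than $z$,
then $\varphi(z'-z)\le1/(2M)$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) We have $\varphi(L,H)=\Theta/(1+\sqrt{1+R^{-2}})$. This is within
$\Theta/(8R^2)\le1/2$ of $\Theta/2$. Both quantities in question have the form
$\varphi(x,y)$ with $|x-L|\le X$ and $|y-H|\le X$. In this region
$|y|/x\le4H/L=4/R$, so both partial derivatives of $\varphi$ are at most $4/R$ in
absolute value. Hence $\varphi$ differs from $\varphi(L,H)$ by at most $8X/R=1/2$.

(b) The sum equals $|uz|+|zw|-2L$. If $z$ has $x$-coordinate $\pm2L$, it is at least
$2L$. Otherwise $z$ lies at least $H-X\ge H/2$ above the long edge. On a horizontal
line the sum is smallest at $x=0$, by convexity and symmetry. So it is at least
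$2\varphi(L,H/2)\ge H^2/(6L)=\Theta/6>2m$, using $\delta\ge20$.

(c) The horizontal distance is at most $MP=6M^2\eta$ and the vertical distance is at
least $\eta$. So $\varphi(z'-z)\ge\varphi(6M^2\eta,\eta)\ge\eta/(18M^2)=2\delta$.

(d) The point $z'$ lies at least $\ell$ to the right of $z$, and the vertical distance
is at most $M\eta$. So $\varphi(z'-z)\le M^2\eta^2/(2\ell)=1/(2M)$.
\end{proof}

\begin{claim}\label{cl:line}
Suppose that all points of an alternating closed trail lie on one horizontal line, and
that exactly one of its removed edges is not a unit edge. Then its gain is at most $0$.
\end{claim}

\begin{proof}
Let $e$ be that edge. No point of the instance lies in the interior of $e$, so no other
removed edge of the trail covers the midpoint of $e$. A closed trail on a line passes
this midpoint an even number of times. Hence some added edge covers it, and this edge
is at least as long as $e$. The other removed edges have length $1$. There are equally
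many other added edges, and each has length at least $1$.
\end{proof}

\subsection{Correctness}

\paragraph{Forward direction.}
Let $\mathbf a$ be a satisfying assignment. By Lemma~\ref{lem:tour}, $T_{\mathbf a}$ is
a tour. It differs from $T$ by one alternating trail with $k$ removed edges and
$\lambda=m\delta$. The selected gaps and the jumps inside a section are traversed
horizontally from left to right by the polygonal line, so they contribute nothing to
the excess. By Claim~\ref{cl:est}(a) and (d), the other jumps give $E\le\Theta+3$. By
\eqref{eq:gain}, the gain is at least $2m\delta-\Theta-3=\delta-3>k$.

\paragraph{Reverse direction.}
Let $T'$ be obtained by an improving $k$-move. Then some alternating closed trail $Q$
of the move has positive gain. Distinct lattice points are at distance at least $1$,
so $Q$ removes an edge that is not a unit edge.

\begin{claim}
$Q$ contains the long edge and at least one gap.
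\end{claim}

\begin{proof}
Suppose that $Q$ does not contain the long edge. Then it contains the gap of some site
$s$. Its removed edges have total length at most $k\delta$, and its added edges are
shorter in total. So all points of $Q$ are within distance $k\delta<\eta$ of the left
end of $s$. In this range of $x$-coordinates all strands are horizontal and $\eta$
apart, and there is no other gap. Thus Claim~\ref{cl:line} applies, a contradiction.

Suppose that $Q$ contains the long edge but no gap. Then $\lambda\le m$, and
\eqref{eq:gain} gives $E<2m$. By subadditivity, every point $z$ of $Q$ satisfies
$\varphi(z-u)+\varphi(w-z)\le E$. By Claim~\ref{cl:est}(b), all points of $Q$ lie on
the line $y=-H$. This again contradicts Claim~\ref{cl:line}.
\end{proof}

Write $Q$ as a polygonal line from $u$ to $w$, as above. It has $r\le m$ removed edges.
Let $E'$ be the contribution to the excess of the part that starts with the first
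removed gap and ends with the last one. By subadditivity and Claim~\ref{cl:est}(a), we
have $E\ge\Theta-2+E'$. So \eqref{eq:gain} yields
\begin{equation}\label{eq:slack}
E'<2\lambda-(2m-1)\delta+2 .
\end{equation}
If $Q$ had fewer than $m$ gaps, then $\lambda\le(m-1)\delta+1$, and the right-hand side
of \eqref{eq:slack} would be at most $4-\delta<0$. Hence $Q$ removes exactly $m$ gaps
and the long edge. This exhausts the budget $k$, so $Q$ is the entire move. Moreover,
\eqref{eq:slack} becomes $E'<\delta+2<2\delta$.

The points $z_1,\dots,z_{2m}$ are distinct ends of gaps, so their $x$-coordinates
differ pairwise by at least $\delta$. A step to the left would contribute at least
$2\delta$ to $E'$. Therefore the line visits $z_1,\dots,z_{2m}$ from left to right. By
subadditivity and Claim~\ref{cl:est}(c), it uses at most one lane in every section.
Consequently, its gaps are among those selected by some assignment $\mathbf a$. There
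are only $m$ selected gaps, so it uses all of them, and $T'=T_{\mathbf a}$. Since $T'$
is a tour, Lemma~\ref{lem:tour} shows that $\mathbf a$ satisfies all constraints.

The reduction takes polynomial time and has $k=4t+1$, so both statements of
Theorem~\ref{thm:hard} follow. \qed

\medskip
The hardness does not rest on comparing sums of square roots. All edges of $T$ have
integer lengths, and in the forward direction the gain exceeds $k$. So the same
reduction works for every distance function that keeps the lengths of the edges of $T$
and increases the other distances by at most $1$. In particular, it works for Euclidean
distances rounded up to integers.

\end{document}
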